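# Single-Index Bandits without Smoothness: Parametric Regret and Adaptivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Single-index models remove the curse of dimensionality from contextual bandits. When every arm has its own unknown link, however, the known minimax rates are still nonparametric, for instance $n^{2/3}$ for Lipschitz links. We show that for monotone links this cost arises only when the indices of two arms are strongly dependent. For two arms with Gaussian contexts and $s$-sparse indices at angle at least $\theta$, the minimax regret over all monotone links, including discontinuous ones, is
$$\sqrt{sn}+\min\{\sqrt{n/\theta},\,n^{2/3}\}$$
up to logarithmic factors. At any fixed angle, the unknown links therefore leave the parametric rate intact. The upper bound is attained without knowing $\theta$ or the context distribution, and it extends to general designs and dependent contexts. For a known smooth design, linearly independent indices and nonconstant links, we also give a polynomial-time policy with regret $\widetilde O\big(n(s/n)^{\frac{1+\alpha}{2+\alpha}}\big)$ under a margin condition with exponent $\alpha$. Its dependence on $n$ is optimal for every $\alpha$, and it uses neither $\alpha$ nor a smoothness level.

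## 1. Introduction

Nonparametric contextual bandits allow decisions to be personalized without a parametric reward model, but their regret approaches a linear rate as the dimension grows [14, 22, 23]. A natural remedy is to let the reward of each arm depend on the context through one unknown direction and one unknown link.

Ma and Cai [19] developed a minimax theory for this model under a monotone response. For $\beta$-smooth links, margin exponent $\alpha$ and fixed dimension, they obtained the one-dimensional nonparametric rate $n^{1-\frac{(1+\alpha)\beta}{2\beta+1}}$. They also proved that adaptation to $\beta$ is impossible in general. Their results leave open how much of this cost is due to not knowing the links.

We show that almost none of it is, provided that the links are monotone and the arms rank the contexts differently. The reason is that a link matters only at contexts where its arm is nearly tied with another. Divide the reward scale into short intervals $I$, and let $a_I$ and $b_I$ be the probabilities that the mean rewards of two arms fall in $I$. If the two indices are independent, a tie at level $I$ has probability $a_Ib_I$, and settling such ties should cost about $\sqrt{na_Ib_I}$. By Cauchy–Schwarz,
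$$\sum_I\sqrt{na_Ib_I}\le\sqrt n, \tag{1}$$
however fine the division. If the indices coincide, the tie probability can equal $a_I$, and the sum grows with the number of intervals. The task is to attain (1) under bandit feedback when the indices are unknown.

Formally, at each time $t=1,\dots,n$ the decision maker sees a context $X_t\in\mathbb R^d$, selects an arm $\pi_t\in[K]$, and observes a reward $Y_t\in[0,1]$. Given the past, $X_t$ and $\pi_t$, the reward has mean $g_{\pi_t}(X_t)$. The regret is
$$\mathsf{Reg}(\pi)=\mathbb E\sum_{t=1}^n r_t,\qquad r_t=\max_k g_k(X_t)-g_{\pi_t}(X_t).$$

### 1.1 Main contribution

- *Parametric regret for arbitrary monotone links.* We construct a policy that explores at a separate rate at each reward level. Its regret is controlled by the numbers of ties at each level, for any sequence of contexts (Theorem 4.1). For fixed $K$ this gives $\widetilde O(\sqrt{sn})$ regret whenever the joint law of each pair of indices is at most a constant times a product law (Theorem 4.2). No smoothness, margin condition, density lower bound or identifiability of the indices is needed.

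- *A phase transition in the angle between the indices.* We prove a matching lower bound for every angle (Theorem 4.3). The nonparametric rate $n^{2/3}$ appears only when the angle is of order $n^{-1/3}$ or less. At a fixed angle, no amount of Hölder smoothness improves the rate.

- *Fast rates and adaptation in polynomial time.* For smooth known designs, a second policy makes only $\widetilde O(s/\Delta^2)$ decisions with regret at least $\Delta$, for every $\Delta$ (Theorem 5.3). Under a margin condition its regret exponent is $1/(2+\alpha)$, which is optimal (Theorem 5.4). This is strictly below the exponent of [19] whenever $\alpha\beta<1$, and no self-similarity condition is used.

The two policies are complementary. The first needs no knowledge of the design but is not computationally efficient. The second is efficient but uses the design density.

Our classes and that of [19] are not nested. We assume that the mean reward is monotone, whereas [19] assumes monotonicity in a rank sense. Both hold when the reward is stochastically increasing in the index. The lower bounds of [19] allow collinear indices and nonmonotone means, so they do not conflict with our results.

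### 1.2 Related literature

**Single-index bandits.** Regret of order $\sqrt n$ with an unknown link has been obtained when the link is common to all arms [2, 16]; see also [3]. A common monotone link does not affect which arm is best. With arm-specific links, the decision boundary is an unknown curve. The known minimax rate is then $n^{2/3}$ for monotone functions of a scalar covariate [5] or of a shared projection [7], and it is the Hölder rate above in [19]. For a common nonmonotone link the rate is also $n^{2/3}$ [6]. Table 1 summarizes the comparison.

| | links | indices | rate in $n$ |
|---|---|---|---|
| [16] | common, monotone | shared | $n^{1/2}$ |
| [5, 7] | arm-specific, monotone | shared | $n^{2/3}$ |
| [19] | arm-specific, $\beta$-smooth, rank-monotone | arm-specific | $n^{1-\frac{(1+\alpha)\beta}{2\beta+1}}$ |
| Theorem 4.2 | arm-specific, monotone | angle $\ge\theta$ | $\sqrt{n/\theta}\wedge n^{2/3}$ |
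| Theorem 5.3 | arm-specific, monotone, nonconstant | linearly independent | $n^{1/(2+\alpha)}$ |

*Table 1. Regret up to logarithmic factors. The design assumptions differ between rows.*

**Policy learning and exploration.** Offline, monotone treatment rules in two known covariates can be learned at nearly the rate $n^{-1/2}$ [18, 20]. This is the closest precedent for (1), but exploring and then committing to such a rule gives only $n^{2/3}$ regret. Reductions from bandits to squared-error regression [10] also give $n^{2/3}$, because monotone regression has rate $n^{-1/3}$ at every angle.

Our first policy builds on inverse gap weighting [1, 10]. Earlier variants tune it by the overall frequency of close decisions [11] or by the predicted loss of the best arm [9]. Our forecaster uses the ideas of defensive forecasting [25] and specialists [12]. The second policy draws on isotonic confidence bands [5, 8, 26], weighted average derivatives [21], localization for halfspaces [4] and exponential perturbations [15].

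### 1.3 Organization

Section 2 states the model, and Section 3 constructs the forecaster. Section 4 gives the first policy and the minimax rates. Section 5 treats fast rates and computation, and Section 6 lists open problems. All proofs are in Appendix A.

### 1.4 Notation

Throughout, $n\ge3$, $K\ge2$ and $\Lambda=\log(nd)$. The notation $\widetilde O$ hides powers of $\Lambda$. We write $|I|$ for the length of an interval, $a\wedge b=\min\{a,b\}$, $a_+=\max\{a,0\}$, and $\|\cdot\|_{\psi_2}$ for the sub-Gaussian norm. The positive constants $c$ and $C$ may change from line to line.

## 2. Bandits with Monotone Single-Index Rewards

**Assumption 2.1 (Rewards).** For each arm, $g_k(x)=f_k(v_k^\top x)$, where $f_k:\mathbb R\to[0,1]$ is nondecreasing and $v_k$ is a unit vector with at most $s$ nonzero entries. The links and indices are unknown. The bound $s\le d\wedge n$ is known.

The dense case is $s=d$. Links may have jumps and flat pieces, and they may be constant.

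**Assumption 2.2 (Design).** For all $t$ and $k$, $\mathbb E\|X_t\|_\infty\le n$, and $v_k^\top X_t$ has a density bounded by $n$.

This assumption serves only to discretize the indices. The contexts need not be independent. The following definition contains the quantity that determines the rate.

**Definition 2.3 (Separation).** The indices are *$\kappa$-separated* if there are probability measures $\nu_1,\dots,\nu_K$ on $\mathbb R$ such that, for all $t$ and $j\ne k$, the law of $(v_j^\top X_t,v_k^\top X_t)$ is at most $\kappa\,\nu_j\otimes\nu_k$. If no finite $\kappa$ works, we put $\kappa=\infty$.

Separation holds with a constant $\kappa$ if each pair of indices has a bounded density on a bounded set.

It also holds for every isotropic log-concave design, with
$$\kappa\le C/\theta,\qquad \theta=\min_{j\ne k}\sin\angle(v_j,v_k). \tag{2}$$
Indeed, the projection of $X_t$ on the plane of $v_j$ and $v_k$ has density at most $Ce^{-c\|u\|_2}$, with universal constants [17, Theorem 2]. A change of variables bounds the density of the two indices by $(C/\theta)e^{-c(|z_j|+|z_k|)/2}$.

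Smoothness appears only in our lower bounds. With $m=\lceil\beta\rceil-1$, let $\mathcal H(\beta,L)$ be the class of functions whose $m$-th derivative is $(\beta-m)$-Hölder with constant $L$. When $\beta\ge1$, these functions are also required to be $L$-Lipschitz.

## 3. A Non-Asymptotic Theory for Forecasting Level Sets

A monotone function cannot be estimated at a parametric rate, but any one of its level sets has a short description. This section constructs one forecaster that exploits this at all levels at once.

The construction does not use linearity. Let $\mathfrak C$ be a known finite collection of families $\mathcal C$, each consisting of at most $M$ sets of contexts. In the single-index model, each family will be a grid of parallel halfspaces. Put
$$D=\max\{1,\log|\mathfrak C|\},\qquad B=\log(4KMn).$$
We assume $2K\sqrt{D/n}\le1$, since our regret bounds are otherwise trivial. Let $\Delta_*$ be the smallest power of two that is at least $2K\sqrt{D/n}$, and let $\mathcal U=\{\Delta_*,2\Delta_*,\dots,1\}$.

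Let $\Omega_0$ be the event that each arm $k$ has a family $\mathcal C_k\in\mathfrak C$ with the following property: for every $u\in\mathcal U$, the set $\{g_k\ge u\}$ agrees on $X_1,\dots,X_n$ with a member of $\mathcal C_k$.

A *hypothesis* $h$ consists of a family $\mathcal C\in\mathfrak C$ and a list $(A_1,u_1),\dots,(A_m,u_m)$ in $\mathcal C\times\mathcal U$, where $1\le m\le|\mathcal U|$. It asserts that $A_i=\{g_k\ge u_i\}$ for each $i$. Define
$$h^-(x)=\max\{u_i:x\in A_i\},\qquad h^+(x)=\min\{u_i:x\notin A_i\},$$
with the conventions $\max\emptyset=0$ and $\min\emptyset=1$. Against a forecast $y\in[0,1]$, the hypothesis places the bet
$$b_h(x,y)=(h^-(x)-y)_+-(y-h^+(x))_+ .$$
Its initial weight is $\omega_h=e^{-D}(2Mn)^{-m}$. These weights sum to at most one.

> **Algorithm 1 (Forecaster for arm $k$).** Start from $W_h=\omega_h$. In round $t$:
>
> 1. Output a value $\widehat g_{t,k}\in[0,1]$ that satisfies $\sum_hW_h\,b_h(X_t,\widehat g_{t,k})=0$.
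> 2. If $\pi_t=k$, multiply each $W_h$ by $1+\frac12b_h(X_t,\widehat g_{t,k})(Y_t-\widehat g_{t,k})$.

The sum in step 1 is continuous in the forecast, nonnegative at $0$ and nonpositive at $1$. A root therefore exists, and we take the smallest.

For $\mathcal U'\subseteq\mathcal U$, let $[g]_{\mathcal U'}$ be the closed interval from $\max\{u\in\mathcal U':u\le g\}$ to $\min\{u\in\mathcal U':u>g\}$, with the same conventions.

**Proposition 3.1 (Forecast error).** *For any policy, with probability at least $1-n^{-1}-\mathbb P(\Omega_0^c)$, every arm $k$ and every nonempty $\mathcal U'\subseteq\mathcal U$ satisfy*
$$\sum_{t:\pi_t=k}\operatorname{dist}\big(\widehat g_{t,k},[g_k(X_t)]_{\mathcal U'}\big)^2\le14\,(D+|\mathcal U'|B).$$

Each level of interest costs $B$, while the cost $D$ of the unknown index is paid only once. The levels may be chosen after seeing the data.

## 4. Optimal Rates for the Regret

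### 4.1 Exploration by reward level

The *scales* are $\Delta\in\{1,\frac12,\dots,\Delta_*\}$. At scale $\Delta$, partition $[0,1]$ into dyadic *cells* of length $\Delta$. In round $t$, let $y_t=\max_k\widehat g_{t,k}$, and designate one maximizer as the *leader*. We use three further notions.

- Arm $k$ is a *$\Delta$-contender* if $y_t-\widehat g_{t,k}\le16\Delta$.
- Round $t$ *visits* a cell $I$ if $y_t\in I$ and there are at least two $|I|$-contenders.
- $N_t(I)$ is the number of visits to $I$ in rounds $1,\dots,t$.

> **Algorithm 2 (Inverse gap weighting by reward level).** In round $t$:
>
> 1. Compute the forecasts by Algorithm 1, and update the visit counts.
> 2. For each arm $k$ other than the leader, let $\Delta_{t,k}$ be the smallest scale at which it is a contender. Let $I_{t,k}$ be the cell of that length containing $y_t$, and set
> $$p_{t,k}=\frac1K\wedge\frac1{\Delta_{t,k}}\left(\sqrt{\frac Dn}+\sqrt{\frac B{N_t(I_{t,k})}}\right).$$
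> 3. Give the remaining probability to the leader, and draw $\pi_t$ from $p_t$.

The term $\sqrt{D/n}$ pays for learning the indices. The other term pays for learning the links near the level $y_t$, and it decreases as ties accumulate there.

### 4.2 Regret upper bound

Let $I^+$ be the set of points within distance $18|I|$ of $I$. Let $T(I)$ be the number of rounds in which the two largest of $g_1(X_t),\dots,g_K(X_t)$, counted with multiplicity, both lie in $I^+$. These counts refer to the true rewards.

**Theorem 4.1 (Regret and ties).** *For any reward functions and any process of contexts, Algorithm 2 satisfies*
$$\mathsf{Reg}\le C\Big\{K\sqrt{Dn}\log n+K^2B+\mathbb E\sum_I\min\big(K\sqrt{B\,T(I)},\,|I|\,T(I)\big)+n\,\mathbb P(\Omega_0^c)\Big\}.$$
*The sum is over the cells of all scales, and $C$ is universal.*

The calculation (1) now gives our main upper bound.

**Theorem 4.2 (Upper bound).** *Suppose that Assumptions 2.1 and 2.2 hold and that the indices are $\kappa$-separated. With a collection $\mathfrak C$ that depends only on $(n,d,s)$, Algorithm 2 satisfies*
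$$\mathsf{Reg}\le C\Lambda^{3/2}\Big\{K\sqrt{sn}+\min\big(K^2\sqrt{\kappa n},\,(Kn)^{2/3}\big)\Big\},$$
*where $C$ is universal.*

The policy does not use $\kappa$. It attains the parametric rate when the indices are separated, and it retains the worst-case rate when they are not.

**Remark 1 (Nonmonotone links).** Monotonicity enters only through the number of possible level sets. Suppose that each set $\{f_k\ge u\}$ is a union of at most $r\le n$ intervals; unimodal links have $r=1$. Replacing halfspaces by unions of $r$ slabs in the proof gives $B\le Cr\log n$. For fixed $K$, the regret is then $\widetilde O(\sqrt{sn}+\sqrt{r\kappa n})$.

### 4.3 Regret lower bound and phase transition

For $\theta\in[0,1]$, let $\mathcal P_\theta$ be the class of two-armed instances that satisfy Assumption 2.1, have i.i.d. $\mathcal N(0,I_d)$ contexts, and have $\sin\angle(v_1,v_2)\ge\theta$.

**Theorem 4.3 (Lower bound).** *Let $2\le s\le d\wedge n$, $\beta\ge1$ and $L>0$. For every policy, there is an instance in $\mathcal P_\theta$ with links in $\mathcal H(\beta,L)$ on which*
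$$\mathsf{Reg}\ge c\Big\{\sqrt{sn}+\min\big(\sqrt{n/\theta},\,n^{\frac{\beta+1}{2\beta+1}}\big)\Big\}.$$
*The constant $c$ depends only on $\beta$ and $L$.*

A Gaussian design satisfies Assumption 2.2 unless $\Lambda\ge cn^2$, in which case the upper bound is trivial. Combining Theorem 4.2, (2) and the case $\beta=1$ of Theorem 4.3 determines the minimax regret.

**Corollary 4.4.** *Uniformly in $\theta\in[0,1]$ and $2\le s\le d\wedge n$, and up to a factor $C\Lambda^{3/2}$,*
$$\inf_\pi\sup_{\mathcal P_\theta}\mathsf{Reg}(\pi)\asymp\sqrt{sn}+\min\big(\sqrt{n/\theta},\,n^{2/3}\big).$$

For $s\le n^{1/3}$ there are three phases:

- $\sqrt{sn}$ when $\theta\ge1/s$;
- $\sqrt{n/\theta}$ when $n^{-1/3}\le\theta\le1/s$;
- $n^{2/3}$ when $\theta\le n^{-1/3}$.

By Theorem 4.3, knowing that the links are $\beta$-smooth cannot improve the rate unless $\theta<n^{-1/(2\beta+1)}$.

## 5. Fast Rates and Adaptation in Polynomial Time

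### 5.1 Assumptions for fast rates

In this section, the contexts and reward vectors are i.i.d. over time, and $K$ is fixed.

**Assumption 5.1 (Smooth design and nondegeneracy).** There are constants $C_X,\theta,\lambda>0$ such that:

1. $X$ has a known positive $C^1$ density $p_X$, with score $S=-\nabla\log p_X$. For every orthogonal projection $P$ of rank at most $K$ and every unit vector $u$, the conditional $\psi_2$-norms of $u^\top X$ and $u^\top S(X)$ given $PX$ are at most $C_X(1+\|PX\|_2)$.
2. The Gram matrix $(v_j^\top v_k)_{j,k}$ has smallest eigenvalue at least $\theta^2$.
3. For each arm, $\lambda_k:=\int p_k\,df_k\ge\lambda$, where $p_k$ is the density of $v_k^\top X$.

Condition 1 holds, with $C_X$ free of $d$, for centered Gaussian designs whose covariance has eigenvalues bounded above and below. It is preserved when the density is multiplied by $e^{h}$ for a bounded $C^1$ function $h$ with bounded gradient. A known score is also assumed in [2, 6, 16]. The average slope $\lambda_k$ is positive exactly when $f_k$ is not constant, so the links may still be flat where the decisions are made.

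**Assumption 5.2 (Margin condition).** Let $\operatorname{gap}(x)$ be the smallest positive value of $\max_jg_j(x)-g_k(x)$ over $k$, or $\infty$ if there is none. Then $\mathbb P(\operatorname{gap}(X)\le\delta)\le C_\alpha\delta^\alpha$ for all $\delta>0$, where $\alpha\ge0$.

### 5.2 An optimistic policy with local index updates

The policy runs in *stages*. During a stage, it holds a unit vector $w_k$ and a resolution $\sigma_k$ for each arm, and it uses only data from that stage. Write $Z_t=(w_k^\top X_t)_{k\le K}$.

Let $J$ range over the closed intervals with endpoints in $\sigma_k\mathbb Z\cap[-2\Lambda,2\Lambda]$. Let $N_k(J)$ be the number of earlier pulls of arm $k$ with $w_k^\top X\in J$, and let $\bar Y_k(J)$ be their mean reward. The upper confidence function is
$$U_k(y)=\inf\Big\{\bar Y_k(J)+\frac{\Lambda}{\sqrt{N_k(J)}}:\ J\subset[y,\infty),\ N_k(J)\ge1\Big\},$$
with $\inf\emptyset=\infty$. It is nondecreasing in $y$.

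In each round, draw independent standard exponential variables $\xi_1,\dots,\xi_K$. Arm $k$ *wins at* $z\in\mathbb R^K$ if it maximizes $U_j(z_j+\sigma_j(2+\xi_j))$ over $j$, with ties going to the smallest label. An arm $k$ that wins at $z$ still wins when $z_k$ increases or the other coordinates decrease.

When $\sigma_k>1/n$, the *boxes* of arm $k$ are the sets $R=\prod_j[\zeta_j-h_j,\zeta_j+h_j]$ with $\zeta\in[-2\Lambda,2\Lambda]^K$ and
$$\zeta_k\in\sigma_k\mathbb Z,\quad h_k=4\sigma_k,\qquad \zeta_j\in\Lambda^{-1}\mathbb Z,\quad h_j=\Lambda^{-1}\quad(j\ne k).$$
Each box has the weight function $\psi_R(x)=\prod_j(1-|w_j^\top x-\zeta_j|/h_j)_+$. A box of arm $k$ is *open* in a round if arm $k$ wins at all its points. This can be checked at one corner, before $X_t$ is seen. Finally, $H_s$ keeps the $s$ largest entries of a vector in absolute value and sets the others to zero.

> **Algorithm 3 (Optimism with local index updates).**
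>
> *Initialization.* For each $k$ in turn, pull arm $k$ until the sum $V=\sum Y_tS(X_t)$ over its $N\ge1$ pulls satisfies $\|H_s(V)\|_2\ge\Lambda^8\sqrt{sN}$. Set $w_k=H_s(V)/\|H_s(V)\|_2$ and $\sigma_k=\Lambda^{-4}$.
>
> *In each later round:*
>
> 1. Pull the arm $k$ that wins at $Z_t$.
> 2. For each open box $R$ of arm $k$ that contains $Z_t$, add $Y_t(\psi_RS-\nabla\psi_R)(X_t)$ to a running sum $V_R$, and add one to its count $N_R$.
> 3. If one of these boxes has $\|H_s(V_R)\|_2\ge\Lambda^5\sqrt{sN_R}/\sigma_k$, set $w_k=H_s(V_R)/\|H_s(V_R)\|_2$ and halve $\sigma_k$. Then clear all statistics and begin a new stage.

There are polynomially many intervals, and each point lies in $O(3^K)$ boxes of an arm. For fixed $K$, the running time is thus polynomial in $n$ and $d$, with one evaluation of $S$ per round. The policy does not use $\theta$, $\lambda$ or $\alpha$.

### 5.3 Optimality and adaptation

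**Theorem 5.3 (Fast rates).** *Under Assumptions 2.1 and 5.1, Algorithm 3 satisfies*
$$\mathbb E\,\#\{t\le n:r_t\ge\Delta\}\le\frac{Cs\Lambda^{2K+18}}{\Delta^2}\qquad\text{for every }\Delta\in(0,1], \tag{3}$$
*where $C$ depends only on $K,C_X,\theta,\lambda$. If Assumption 5.2 also holds, then*
$$\mathsf{Reg}\le(C_\alpha+2)\,n\left(\frac{Cs\Lambda^{2K+18}}{n}\right)^{\frac{1+\alpha}{2+\alpha}}.$$

The proof rests on one observation. Suppose that the policy would wrongly select arm $k$ at a point whose distance from a near tie, along the $k$-th index, is $\ell$. It then also selects arm $k$ on a whole window of length about $\ell$, because the other indices can vary separately. Samples from this window correct the mistake at a rate proportional to $\ell$, and $\int d\ell/\ell$ is only logarithmic. When $\ell$ is comparable to the current index error, the link must be steep nearby, and the same samples improve the index.

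**Theorem 5.4 (Lower bound under a margin condition).** *Fix $\alpha\ge0$, $\beta>0$ and $L>0$. Let $K=2$, $X\sim\mathcal N(0,I_d)$, $v_1=e_1$ and $v_2=e_2$. There are constants $c,\lambda,C_\alpha>0$, depending only on $\alpha,\beta,L$, such that every policy has regret at least $c\,n^{1/(2+\alpha)}$ on some instance satisfying Assumptions 2.1, 5.1 and 5.2. If $\alpha\le1$, the links can be taken in $\mathcal H(\beta,L)$.*

For Gaussian designs, a single policy thus has the optimal exponent of $n$ over all Hölder classes of monotone links and all $\alpha\in[0,1]$ simultaneously. This contrasts with the impossibility results of [13, 19]. When $\alpha\beta>1$, the rate in [19] is faster than $n^{1/(2+\alpha)}$. That rate assumes, among other conditions, an index density bounded below, which excludes Gaussian designs.

## 6. Discussion

*Open problems.* Three questions remain.

(i) *Computation for unknown designs.* We do not know a polynomial-time policy with $\sqrt n$ regret for an unknown non-Gaussian design.

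(ii) *Sharper fast rates.* Theorem 5.4 matches Theorem 5.3 in the exponent of $n$. We have not determined the optimal dependence on $s$, $\theta$ and $K$ under a margin condition, and we have not optimized the logarithmic factors.

(iii) *Several indices per arm.* For coordinatewise monotone links of $r$ shared indices, the minimax rate is $n^{(r+1)/(r+2)}$ [7]. The corresponding rate for arms with separated subspaces is not determined by our results when $r\ge2$.

## Appendix A. Proofs

### A.1 Proof of Proposition 3.1

Fix an arm $k$. All sums over $t$ are over the rounds with $\pi_t=k$, and $b_t=b_h(X_t,\widehat g_{t,k})\in[-1,1]$.

The choice of forecast keeps $\sum_hW_h$ constant, so each $W_h$ stays at most one. Since $\log(1+z)\ge z-z^2$ for $|z|\le\frac12$, every hypothesis satisfies
$$\tfrac12\sum_tb_t(Y_t-\widehat g_{t,k})-\tfrac14\sum_tb_t^2\le\log(1/\omega_h).$$

By Hoeffding's lemma, applied conditionally in each round,
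$$\mathbb E\sum_h\omega_h\exp\Big\{\tfrac12\sum_tb_t(g_k(X_t)-Y_t)-\tfrac1{32}\sum_tb_t^2\Big\}\le1.$$
Hence, with probability at least $1-e^{-B}$, the expression in braces is at most $\log(1/\omega_h)+B$ for every $h$. Add the two inequalities and use $\log(1/\omega_h)\le D+mB$. This gives
$$\tfrac12\sum_tb_t(g_k(X_t)-\widehat g_{t,k})-\tfrac9{32}\sum_tb_t^2\le3(D+mB).$$

On $\Omega_0$, let $h$ list the members of $\mathcal C_k$ that represent the levels in $\mathcal U'$. Then $[h^-(X_t),h^+(X_t)]=[g_k(X_t)]_{\mathcal U'}$, and this interval contains $g_k(X_t)$. Thus $|b_t|$ is the distance in the statement, and $b_t(g_k(X_t)-\widehat g_{t,k})\ge b_t^2$. It follows that $\frac7{32}\sum_tb_t^2\le3(D+|\mathcal U'|B)$. A union bound over the arms costs $Ke^{-B}\le1/n$. ∎

### A.2 Proof of Theorem 4.1

Write $N(I)=N_n(I)$ and $C_0=2480$. Call a cell *mature* if
$$N(I)\ge C_0^2K^2B/|I|^2.$$
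A round that visits a cell also visits every cell containing it. Hence every cell containing a mature cell is mature. There are at most $\log_2n$ scales.

Say that arm $k$ *errs at $I$* in round $t$ if the round visits $I$, the arm is an $|I|$-contender, and $|\widehat g_{t,k}-g_k(X_t)|\ge2|I|$. Let $E_k(I)$ count these rounds, and let $F_k(I)$ count those among them with $\pi_t=k$. Define
$$\mathsf A=K\sum_{I\text{ mature}}\sqrt{BN(I)},\qquad \mathsf E=\sum_{I\text{ mature}}\sum_k|I|\,E_k(I),\qquad \mathsf T=\sum_I\min\big(K\sqrt{BT(I)},\,|I|T(I)\big).$$

For any predictable probability $p$ of an event $G$, we have $\mathbb Ee^{p/2-\mathbb 1_G}\le1$. Whether an arm errs is determined before $\pi_t$ is drawn. Therefore, with probability at least $1-e^{-2B}$,
$$\sum_{t:\,k\text{ errs at }I}p_{t,k}\le2F_k(I)+4B. \tag{4}$$
Let $\Omega$ be the event that (4) holds for all $k$ and $I$ and that the conclusion of Proposition 3.1 holds. Then $\mathbb P(\Omega^c)\le2/n+\mathbb P(\Omega_0^c)$. We work on $\Omega$.

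**Step 1: forecast errors.** Fix an arm $k$, a scale $\Delta$ and a nonempty set $\mathcal I$ of cells of length $\Delta$. Let $\mathcal U'$ consist of the multiples of $\Delta$ in $(0,1]\cap\bigcup_{I\in\mathcal I}I^+$. Then $|\mathcal U'|\le38|\mathcal I|$. We may keep only the multiples from $a-18\Delta$ to $a+3\Delta$ for each cell with left endpoint $a$, and we do so, which leaves $|\mathcal U'|\le22|\mathcal I|$.

Suppose that $k$ errs at some $I\in\mathcal I$, and abbreviate $g=g_k(X_t)$ and $\widehat g=\widehat g_{t,k}$.

- If $\widehat g\le g-2\Delta$, some $u\in\mathcal U'$ satisfies $\widehat g+\Delta\le u\le g$.
- If $\widehat g\ge g+2\Delta$, some $u\in\mathcal U'$ satisfies $g<u\le\widehat g-\Delta$.

In both cases $\operatorname{dist}(\widehat g,[g]_{\mathcal U'})\ge\Delta$. A round visits at most one cell of each scale, so Proposition 3.1 gives
$$\Delta^2\sum_{I\in\mathcal I}F_k(I)\le14D+308B|\mathcal I|.$$
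Put $D_k(I)=(|I|^2F_k(I)-308B)_+$. Taking $\mathcal I$ to be the cells where this is positive shows that $\sum_{|I|=\Delta}D_k(I)\le14D$.

Now let $I$ be mature, and put $\eta=\sqrt{D/n}+\sqrt{B/N(I)}$. Maturity and $|I|\ge\Delta_*$ imply $\eta/|I|\le1/K$. At a visit to $I$, every $|I|$-contender has $p_{t,k}\ge\eta/|I|$. For the leader, this holds because $p_{t,k}\ge1/K$. For another contender, it holds because $I_{t,k}\subseteq I$. Hence (4) gives
$$|I|E_k(I)\le\frac{620B+2D_k(I)}{\eta}\le620\sqrt{BN(I)}+2D_k(I)\sqrt{n/D}.$$
Summing over arms and mature cells,
$$\mathsf E\le620\,\mathsf A+28K\sqrt{Dn}\log_2n. \tag{5}$$

**Step 2: visits are true ties or errors.** Call a visit to $I$ *flawed* if, in that round, some arm errs at some cell $I'\supseteq I$. We claim that every other visit is counted in $T(I)$.

At an unflawed visit, each $|I|$-contender has its true mean in $(y_t-18|I|,\,y_t+2|I|)$, and there are at least two such arms. Any remaining arm $k$ has $\Delta_{t,k}>|I|$, and so $y_t-\widehat g_{t,k}>8\Delta_{t,k}$. It does not err at $I_{t,k}\supset I$, so its true mean is below $y_t$. The two largest true means therefore lie in $I^+$, which proves the claim.

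Let $N'(I)$ be the number of flawed visits. For a mature cell, $N(I)-N'(I)\le T(I)\wedge N(I)$ and $K\sqrt{B/N(I)}\le|I|/C_0$. Thus
$$K\sqrt{BN(I)}=K\sqrt{B/N(I)}\;N(I)\le\min\big(K\sqrt{BT(I)},\,|I|T(I)\big)+|I|N'(I)/C_0.$$
An error at $I'$ makes at most one visit flawed at each scale up to $|I'|$. Also, $I'$ is mature whenever it contains a mature cell. Hence $\sum_{I\text{ mature}}|I|N'(I)\le2\mathsf E$, and so $\mathsf A\le\mathsf T+2\mathsf E/C_0$. Since $2\cdot620/C_0=\frac12$, combining this with (5) gives
$$\mathsf A+\mathsf E\le C\big(\mathsf T+K\sqrt{Dn}\log n\big). \tag{6}$$

**Step 3: immature cells and exploration.** Let $\delta_t$ be the length of the largest immature cell visited in round $t$, or zero if there is none. This cell is either $[0,1]$ or has a mature parent. If $I$ is immature and its parent $I'$ is mature, then
$$|I|N(I)\le C_0^2K^2B/|I|\le2C_0K\sqrt{BN(I')}.$$
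Each parent has two children, so
$$\sum_t\delta_t\le4C_0\mathsf A+C_0^2K^2B. \tag{7}$$

Put $\gamma_t=y_t-\widehat g_{t,\pi_t}$, and let $\bar\gamma_t=\sum_kp_{t,k}(y_t-\widehat g_{t,k})$ be its conditional mean. An arm $k$ other than the leader contributes at most $16\delta_t/K$ to $\bar\gamma_t$ if $I_{t,k}$ is immature. Otherwise it contributes at most $16\sqrt{D/n}+16\sqrt{B/N_t(I_{t,k})}$. Since $\sum_{j\le N}j^{-1/2}\le2\sqrt N$,
$$\sum_t\bar\gamma_t\le16\sum_t\delta_t+16K\sqrt{Dn}+32\mathsf A. \tag{8}$$

**Step 4: the regret of one round.** Let $k^*$ be an optimal arm, and suppose that $k=\pi_t\ne k^*$. Dropping the arguments $t$ and $X_t$, put
$$\rho=\max\{g_{k^*}-y,\ y-g_k,\ y-\widehat g_{k^*},\ y-\widehat g_k\}.$$
Then $r_t\le2\rho$. If $\rho\le8\Delta_*$, this gives $r_t\le16\Delta_*$.

Otherwise, choose the scale with $8\Delta<\rho\le16\Delta$. Both arms are $\Delta$-contenders, so the round visits a cell $I$ of length $\Delta$, and $r_t\le32\Delta$. There are three cases.

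- If $I$ is immature, then $r_t\le32\delta_t$.
- If $I$ is mature and one of the two arms errs at $I$, the round contributes at least $\Delta$ to $\mathsf E$.
- If neither arm errs at $I$, then $g_{k^*}-y<2\Delta$ and $y-g_k<\gamma_t+2\Delta$. Moreover, $y-\widehat g_{k^*}<y-g_k+2\Delta<\gamma_t+4\Delta$. Hence $\rho<\gamma_t+\rho/2$, and $r_t\le4\gamma_t$.

Consequently,
$$\sum_t(r_t-4\gamma_t)\le16n\Delta_*+32\sum_t\delta_t+32\mathsf E. \tag{9}$$

Finally, $\mathsf{Reg}=\mathbb E\sum_t(r_t-4\gamma_t)+4\,\mathbb E\sum_t\bar\gamma_t$. On $\Omega$ we apply (6)–(9), together with $n\Delta_*\le4K\sqrt{Dn}$. On $\Omega^c$, each of the two sums is at most $n$. ∎

### A.3 Proof of Theorem 4.2

We may assume $K\le\sqrt n$. For each support of size $s$, take an $n^{-10}$-net of the unit vectors with that support. Altogether there are at most $(3dn^{10})^s$ net points. To a net point $w$, associate the family of halfspaces $\{w^\top x\ge a\}$ with $a\in n^{-6}\mathbb Z\cap[-2n^4,2n^4]$. Then $D\le Cs\Lambda$ and $B\le C\log n$.

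Let $a_{k,u}=\inf\{z:f_k(z)\ge u\}\in[-\infty,\infty]$. By Assumption 2.2 and a union bound, with probability at least $1-2/n$,
$$\|X_t\|_\infty\le n^3\quad\text{and}\quad|v_k^\top X_t-a_{k,u}|>2n^{-6}\qquad\text{for all }t,\ k\text{ and }u\in\mathcal U.$$
On this event, replacing $v_k$ by a net point changes $v_k^\top X_t$ by at most $n^{-6}$. Replacing $a_{k,u}$ by the nearest grid point then gives a halfspace that agrees with $\{g_k\ge u\}$ on all the contexts. Thus $\mathbb P(\Omega_0^c)\le2/n$.

At a given scale, each point lies in at most 38 of the sets $I^+$. Put $a_k(I)=\nu_k\{z:f_k(z)\in I^+\}$. By separation,
$$\mathbb E\,T(I)\le n\kappa\sum_{j<k}a_j(I)a_k(I)\le n\kappa\Big(\sum_ka_k(I)\Big)^2.$$
By Jensen's inequality, $\sum_{|I|=\Delta}\mathbb E\sqrt{T(I)}\le38K\sqrt{\kappa n}$. Summing over the scales gives $\mathbb E\,\mathsf T\le CK^2\sqrt{B\kappa n}\log n$.

Without separation, we still have $\sum_{|I|=\Delta}T(I)\le38n$. Cauchy–Schwarz then gives
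$$\mathsf T\le C\sum_\Delta\min\big(K\sqrt{Bn/\Delta},\,n\Delta\big)\le CB^{1/3}(Kn)^{2/3}.$$
Substitute both bounds in Theorem 4.1, and use $K^2B\le KB\sqrt n$. ∎

### A.4 Proof of Theorem 4.3

We use Bernoulli rewards with means in $[\frac14,\frac34]$. The Kullback–Leibler divergence between two such rewards is at most a constant times the squared difference of their means. We may reveal the rewards of both arms after each round, since this only helps the policy. In round $t$ the policy is then a decision rule computed from at most $n$ i.i.d. observations, and we bound its risk by Fano's and Assouad's lemmas [24, Chapter 2].

**The links.** Let
$$m=\big\lfloor\min(1/\theta,\,n^{1/(2\beta+1)})\big\rfloor,\qquad h=1/m,\qquad\Delta=c_0\sqrt{m/n}.$$
Then $h\ge\theta$ and $\Delta\le c_0h^\beta$. Take $v_1=e_1$ and $v_2=\sqrt{1-\theta^2}\,e_1+\theta e_2$.

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\frac12,\infty)$. For $\tau\in\{-1,1\}^m$, with $\tau_0=\tau_{m+1}=0$, put
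$$f^\tau(z)=\frac14+\Delta\sum_{i=1}^{m+1}(2+\tau_i-\tau_{i-1})\,\chi(z/h-i+1).$$
Arm 1 has link $f^\tau$. Arm 2 has the link given by the same formula with $\tau=0$.

These links are nondecreasing. Their derivatives are sums of disjointly supported bumps of width $h/2$ and height $O(\Delta/h)$. For small $c_0$, they therefore belong to $\mathcal H(\beta,L)$. They also take values in $[\frac14,\frac34]$, because $m\Delta\le c_0$.

When both indices lie in $P_i=[(i-\frac12)h,\,ih]$, we have $g_1-g_2=\tau_i\Delta$. This event has probability at least $ch$. To see this for $\theta>0$, condition on a value of $e_1^\top X$ in $P_i$. The event then asks that $e_2^\top X$ fall in an interval of length $h/(2\theta)\ge\frac12$ that meets $[0,1]$. For $\theta=0$ the claim is immediate.

Changing $\tau_i$ alters $f^\tau$ by at most $2\Delta$, and only on an interval of length at most $2h$. The resulting divergence is at most $Cnh\Delta^2=Cc_0^2$. By Assouad's lemma, the regret of each round, averaged over $\tau$, is at least $c\,mh\Delta=c\Delta$. The total is at least $c\sqrt{mn}$, which gives the second term of the bound.

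**The indices.** The preceding bound is at least $c\sqrt n$, so we may assume that $s$ exceeds a large constant. Choose $e^{cs}$ unit vectors supported on the first $s-1$ coordinates, with pairwise inner products at most $\frac12$. Let $v_1$ range over this set, and put
$$v_2=e_s,\qquad f_2\equiv\tfrac12,\qquad f_1(z)=\tfrac12+\varepsilon\tanh z,\qquad\varepsilon=c_0\sqrt{s/n}.$$

For two distinct choices $v$ and $v'$, the event $\{v^\top X\ge1,\ v'^\top X\le-1\}$ has probability at least $c$. The one-round regrets of any decision rule under $v$ and under $v'$ therefore sum to at least $c\varepsilon$. All pairwise divergences are at most $Cn\varepsilon^2=Cc_0^2s$. For small $c_0$, Fano's inequality shows that the average regret of each round is at least $c\varepsilon$. The total is at least $c\sqrt{sn}$. ∎

### A.5 Proof of Theorem 5.3

Constants in this proof depend only on $K,C_X,\theta,\lambda$. We may assume that $\Lambda$ exceeds a large constant, since otherwise $n$ is bounded. Call an event *negligible* if its probability is at most $(nd)^Ce^{-c\Lambda^2}$, which is then at most $n^{-2}$. Call a stage *valid* if $\|w_k-v_k\|_2\le\sigma_k/\Lambda^2$ for all $k$. There are at most $C\Lambda$ stages, because each change of stage halves some $\sigma_k>1/n$.

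**Step 1: three elementary facts.**

*Integration by parts.* Let $\psi\ge0$ be bounded and Lipschitz. Then $\psi p_X$ has the integrable weak gradient $-(\psi S-\nabla\psi)p_X$. Let $q(z)$ be the continuous version of the integral of $\psi p_X$ over the hyperplane $\{v_k^\top x=z\}$. Integrating first over these hyperplanes, and then by parts in $z$, gives
$$\mathbb E\big[g_k(X)(\psi S-\nabla\psi)(X)\big]=-v_k\int f_k\,q'\,dz=v_k\int q\,df_k. \tag{10}$$

*Thresholding.* Let $v$ be an $s$-sparse unit vector, and suppose $\|V-\mu v\|_\infty\le\varepsilon$. Then
$$\|H_s(V)-\mu v\|_2\le3\sqrt s\,\varepsilon,\qquad\text{and, if }\mu>0,\quad\Big\|\frac{H_s(V)}{\|H_s(V)\|_2}-v\Big\|_2\le\frac{6\sqrt s\,\varepsilon}{\|H_s(V)\|_2}. \tag{11}$$
Indeed, each retained entry has error at most $\varepsilon$. If an entry in the support of $v$ is dropped, then one outside the support is retained, so the dropped entry of $\mu v$ is at most $2\varepsilon$ in absolute value. The second inequality follows by normalizing.

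*Local constancy of the density.* Let $W$ be a $d\times K$ matrix with unit columns and smallest singular value at least $\theta/2$. The density $p$ of $W^\top X$ satisfies
$$\nabla p(z)=-p(z)(W^\top W)^{-1}W^\top\,\mathbb E[S(X)\mid W^\top X=z].$$
By Assumption 5.1, $\|\nabla\log p\|_2\le C\Lambda$ on $[-3\Lambda,3\Lambda]^K$. Hence $p$ changes by at most a constant factor between points of this cube at distance $O(1/\Lambda)$. In a valid stage, this applies to $Z=(w_j^\top X)_j$. It also applies to the vector $\widetilde Z$ obtained by replacing $Z_k$ with $v_k^\top X$.

**Step 2: initialization.** By (10) with $\psi=1$, each term $Y_tS(X_t)$ has mean $\lambda_kv_k$. Outside a negligible event, $\|V-N\lambda_kv_k\|_\infty\le\Lambda\sqrt N$ for all $N\le n$. By (11), arm $k$ is then pulled at most $1+4s\Lambda^{16}/\lambda^2$ times. At the stopping time, $\|w_k-v_k\|_2\le6\Lambda^{-7}\le\Lambda^{-6}$, so the first stage is valid.

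**Step 3: the box statistics.** Condition on the history at the start of a valid stage. Fix a box $R$ of arm $k$ with center $\zeta$, and write $\sigma=\sigma_k$.

Whether $R$ is open does not depend on the current context. The successive terms of $V_R$ can therefore be viewed as an i.i.d. sequence drawn conditionally on $Z\in R$. By (10), their mean is $\mu_Rv_k$, where $\mu_R=\int q\,df_k/\mathbb P(Z\in R)\ge0$. We claim that
$$\sigma\mu_R\ge c\,\big(f_k(\zeta_k+\sigma)-f_k(\zeta_k)\big). \tag{12}$$

Condition on a value of either $Z$ or $\widetilde Z$ in $[-3\Lambda,3\Lambda]^K$. Then $Z_k-\widetilde Z_k$ has $\psi_2$-norm at most $C\sigma/\Lambda$, so it lies in $[-\sigma,\sigma]$ with probability at least $\frac12$. Let $\widetilde p$ be the density of $\widetilde Z$. Conditioning on $\widetilde Z$ and using local constancy gives
$$q(z)\ge c\,\widetilde p(\zeta)\Lambda^{1-K}\qquad\text{for }z\in[\zeta_k,\zeta_k+\sigma].$$
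Let $R'$ be $R$ widened by $\sigma$ on each side in coordinate $k$. Conditioning on $Z$ gives
$$\mathbb P(Z\in R)\le2\,\mathbb P(\widetilde Z\in R')\le C\,\widetilde p(\zeta)\,\sigma\Lambda^{1-K}.$$
These two bounds prove (12).

Next, write each term of $V_R$ as $A+A'w_k$, where $A'w_k$ comes from differentiating the $k$-th factor of $\psi_R$. Then $|A'|\le1/\sigma$, and each coordinate of $A$ has $\psi_2$-norm at most $C\Lambda$. Outside a negligible event, the centered sums $e$ and $e'$ of the first $N$ values of $A$ and $A'$ satisfy
$$\|e\|_\infty\le\Lambda^2\sqrt N,\qquad|e'|\le\Lambda^2\sqrt N/\sigma,$$
for all boxes and all $N\le n$.

Put $\widetilde\mu=N\mu_R+e'$. Then $V_R=\widetilde\mu v_k+e+e'(w_k-v_k)$, and validity gives $\|V_R-\widetilde\mu v_k\|_\infty\le2\Lambda^2\sqrt N$. Now (11) has two consequences.

- If the box ends the stage, then $|\widetilde\mu|>\Lambda^2\sqrt N/\sigma$. Since $\mu_R\ge0$, this forces $\widetilde\mu>0$. The new index error is at most $12\sigma/\Lambda^3\le\sigma/(2\Lambda^2)$, so the next stage is valid.
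- As long as the box has not met the stopping condition, $N\mu_R\le2\Lambda^5\sqrt{sN}/\sigma$. Its final count therefore satisfies
$$N_R\le1+4s\Lambda^{10}/(\sigma\mu_R)^2. \tag{13}$$

**Step 4: optimism.** Outside a further negligible event, the following bounds hold throughout the stage, for every arm $j$:
$$\xi_j\le\Lambda^2,\qquad|Z_{t,j}|\le\Lambda,\qquad|Z_{t,j}-v_j^\top X_t|\le\sigma_j.$$
By Azuma's inequality, we may also assume that each $\bar Y_j(J)$ is within $\Lambda/\sqrt{N_j(J)}$ of the average of the corresponding mean rewards. Let $\Omega$ be the event that these bounds and those of Step 3 all hold.

On $\Omega$, a sample counted in an interval $J\subset[y,\infty)$ has mean at least $f_j(y-\sigma_j)$. Hence
$$U_j\big(z_j+\sigma_j(2+\xi_j)\big)\ge f_j(z_j+\sigma_j)\qquad\text{for all }z_j. \tag{14}$$

**Step 5: mistakes in one stage.** Fix an arm $k$ and a value $\Delta$, and again write $\sigma=\sigma_k$. Define
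$$G(z)=\max_{j\ne k}f_j(z_j+\sigma_j),\qquad\mathcal B=\{z\in[-\Lambda,\Lambda]^K:f_k(z_k-\sigma)\le G(z)-\Delta\}.$$
On $\Omega$, a round with $\pi_t=k$ and $r_t\ge\Delta$ has $Z_t\in\mathcal B$.

Let $Q(z)$ be the expected number of rounds of the stage in which arm $k$ wins at $z$, and let $p$ be the density of $Z$. The context is independent of the past and of $\xi$. The expected number of these mistakes is therefore at most
$$1+\int_{\mathcal B}p(z)Q(z)\,dz.$$

Put $a(z)=\sup\{u:f_k(u)\le G(z)-\Delta/2\}$ and $\ell(z)=a(z)-z_k$. The value $a(z)$ may be infinite, and it does not depend on $z_k$. On $\mathcal B$ we have $\ell(z)\ge-\sigma$. We bound $p(z)Q(z)$ in two cases.

*Case 1: $\ell(z)\ge\Lambda^3\sigma$.* Let $b=\ell(z)\wedge\Lambda^{-1}$, so that $b\ge\Lambda^3\sigma$. Choose a grid interval $J\subset[z_k+b/4,\,z_k+3b/4]$ of length at least $b/4$.

On $\Omega$, every sample counted in $J$ has true index below $a(z)$, and hence mean at most $G(z)-\Delta/2$. Also $\sigma(2+\xi_k)\le b/4$. Once $N_k(J)>16\Lambda^2/\Delta^2$, it follows that
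$$U_k\big(z_k+\sigma(2+\xi_k)\big)\le G(z)-\frac\Delta2+\frac{2\Lambda}{\sqrt{N_k(J)}}<G(z).$$
By (14), arm $k$ then no longer wins at $z$.

On the other hand, consider a round in which arm $k$ wins at $z$. It also wins on the set $J\times\prod_{j\ne k}[z_j-\Lambda^{-1},z_j]$, which has probability at least $c\,p(z)\,b\,\Lambda^{1-K}$. If $Z_t$ falls in this set, then $N_k(J)$ increases. On $\Omega$, this can happen in at most $1+16\Lambda^2/\Delta^2$ such rounds. Taking expectations and using $n\,\mathbb P(\Omega^c)\le1$, we obtain
$$p(z)Q(z)\le\frac{C\Lambda^{K+1}}{\Delta^2\,(\ell(z)\wedge\Lambda^{-1})}. \tag{15}$$

*Case 2: $-\sigma\le\ell(z)<\Lambda^3\sigma$.* We show that
$$p(z)Q(z)\le\frac{Cs\Lambda^{K+15}}{\sigma\Delta^2}. \tag{16}$$
If $\sigma\le1/n$, this follows from $Q(z)\le n$ and from the bound $p(z)\le C\Lambda^K$, which local constancy implies. Assume therefore that $\sigma>1/n$.

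In this case $f_k(z_k+\Lambda^3\sigma)-f_k(z_k-\sigma)\ge\Delta/2$. So some $\zeta_k\in\sigma\mathbb Z\cap[z_k-2\sigma,\,z_k+\Lambda^3\sigma]$ satisfies
$$f_k(\zeta_k+\sigma)-f_k(\zeta_k)\ge\Delta/(4\Lambda^3).$$
For $j\ne k$, choose a grid point $\zeta_j\in[z_j-2/\Lambda,\,z_j-1/\Lambda]$. Let $R$ be the box with center $\zeta$. By (12) and (13), $N_R\le Cs\Lambda^{16}/\Delta^2$ on $\Omega$.

Every point $z'\in R$ has $z_k'\ge z_k-6\sigma$, and $z_j'\le z_j$ for $j\ne k$. Hence, if arm $k$ wins at $z$ for a given $\xi$, then $R$ is open when $\xi_k$ is replaced by $\xi_k+6$. This shift multiplies the exponential density by $e^{-6}$. The expected number of rounds in which $R$ is open is therefore at least $e^{-6}Q(z)$. Local constancy gives $\mathbb P(Z\in R)\ge c\,p(z)\sigma\Lambda^{1-K}$. Thus
$$c\,p(z)\,\sigma\Lambda^{1-K}Q(z)\le\mathbb E N_R\le Cs\Lambda^{16}/\Delta^2,$$
which is (16).

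**Step 6: integration.** Fix the coordinates other than $z_k$. Over the values of $z_k$ in Case 1,
$$\int\frac{dz_k}{\ell(z)\wedge\Lambda^{-1}}\le2\Lambda^2+\log(1/\sigma)\le C\Lambda^2.$$
The values of $z_k$ in Case 2 lie in an interval of length at most $2\Lambda^3\sigma$. The other coordinates range over a set of volume $(2\Lambda)^{K-1}$. Therefore (15) and (16) give
$$\int_{\mathcal B}p(z)Q(z)\,dz\le Cs\Lambda^{2K+17}/\Delta^2.$$
By Steps 2 and 3, all stages are valid outside a negligible event. Summing over the arms and the $C\Lambda$ stages, and adding the initialization, proves (3).

For the regret bound, write the right side of (3) as $\Gamma/\Delta^2$. A round with $0<r_t\le\delta$ has $\operatorname{gap}(X_t)\le\delta$. Hence
$$\mathsf{Reg}\le C_\alpha n\delta^{1+\alpha}+\delta\cdot\frac\Gamma{\delta^2}+\int_\delta^\infty\frac\Gamma{\Delta^2}\,d\Delta=C_\alpha n\delta^{1+\alpha}+\frac{2\Gamma}\delta.$$
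Take $\delta=(\Gamma/n)^{1/(2+\alpha)}$. ∎

### A.6 Proof of Theorem 5.4

Let $\Delta=c_1n^{-1/(2+\alpha)}$, where $c_1\le\frac18$ is a small constant. We construct two instances with Bernoulli rewards whose means are bounded away from $0$ and $1$. They will have two properties.

- Their means differ by at most $C\Delta$, and only on a set of probability at most $C\Delta^\alpha$.
- On a set of probability at least $c\Delta^\alpha$, they have opposite optimal arms, with gap at least $c\Delta$ in both.

The first property bounds the divergence of the data by $Cn\Delta^{2+\alpha}\le1$. Le Cam's two-point argument and the second property then give regret at least $cn\Delta^{1+\alpha}$ on one of the instances, as required. Below, $\Phi$ and $\varphi$ are the standard normal distribution function and density.

**The case $\alpha\le1$.** Fix a smooth, nonconstant, nondecreasing $f_2\in\mathcal H(\beta,L)$ that takes values in $[\frac12,\frac34]$ and equals $\frac12$ on $(-\infty,0]$. For $\alpha=0$, the links $f_1=f_2\pm\Delta$ have both properties.

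For $0<\alpha\le1$, let $F=\Phi^{1/\alpha}$. Let $\chi$ be smooth and nonincreasing, equal to $2$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The two links for arm 1 are
$$\tfrac12+c_0F\qquad\text{and}\qquad\tfrac12+c_0\big(F-\Delta\,\chi(F/\Delta)\big).$$
Both are nondecreasing, with average slope bounded below. Since $\mathbb P(F(e_1^\top X)\le u)=u^\alpha$ for $u\in[0,1]$, the first property holds. The second holds on the set $\{\Delta/2\le F(e_1^\top X)\le\Delta,\ e_2^\top X\le0\}$.

For the margin condition, note that $F(e_1^\top X)$ falls in any interval of length $u$ with probability at most $u^\alpha$, by concavity. Each link is a function of $F$ with slope at least $c_0$. Conditioning on $e_2^\top X$ gives $\mathbb P(|g_1-g_2|\le\delta)\le(2\delta/c_0)^\alpha$.

For smoothness, let $m=\varphi/\Phi$. Then $F'=mF/\alpha$ and $m'=-m(z+m)$. Also $m\le1+|z|$ everywhere, and $m\le2\varphi$ for $z\ge0$. By induction, every derivative of $F$ is bounded, and $|F^{(j)}(z)|\le C_j(1+|z|)^jF(z)$. The $j$-th derivative of $\Delta\chi(F/\Delta)$ vanishes unless $\Delta\le F\le2\Delta$, where it is at most $C_j\Delta\log^{j/2}(1/\Delta)$ in absolute value. Both links therefore lie in $\mathcal H(\beta,L)$ for a small $c_0$ that does not depend on $n$.

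**The case $\alpha>1$.** Let $f_2=\frac14+\frac14\mathbb 1\{z\ge0\}$. Let $f_1$ equal $\frac12\pm\Delta$ where $\Phi(z)\le\Delta^\alpha$, equal $\frac34$ at the other negative $z$, and equal $\frac78$ for $z\ge0$. The average slopes are bounded below. The gap is $\Delta$ on a set of probability $\Delta^\alpha/2$, and it is at least $\frac18$ elsewhere. Hence the margin condition holds with $C_\alpha=8^\alpha$, and both properties hold. ∎
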